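\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mildness of $p$-Class Tower Groups\\ by Translation of the Variables}
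\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $G$ be the $p$-class tower group of an
imaginary quadratic field of $p$-class rank $d\ge3$.  Vogel proved that
$G$ is mild, and so has cohomological dimension $2$, as soon as the
secondary norm operator $D_x$ drops transversally to rank $d-2$ at some
character $x$ with coefficients in a finite extension of $\Fp$ (lying in
the kernel of the Bockstein map if $p=3$).

We give a short proof of this theorem.  The cubic initial relations of
$G$ do not change when the variables are translated by $tx$.  Comparing
the two highest powers of $t$ shows that their derivatives along $x$ are
independent over the graded quotient algebra, and mildness follows.  The
argument works with any minimal presentation and uses neither a monomial
order nor Anick's criterion.  A computation with one $2\times2$ matrix
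then gives the geometric form of the theorem.
\end{abstract}

{\small
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}\label{sec:introduction}

Let $p$ be an odd prime and $K$ an imaginary quadratic field, and put
$d=\dim_{\Fp}\Cl(K)/p$.  The $p$-class field tower of $K$ has a pro-$p$
Galois group $G=G_\varnothing(K)(p)$ with $d$ generators and $d$
relations.  Koch and Venkov showed that these relations have Zassenhaus
degree at least three, and deduced that $G$ is infinite for $d\ge3$
\cite{KochVenkov}.

Finer information comes from Labute's theory of mild groups
\cite{Labute}.  Mildness asks that the initial forms of the relators be
strongly free, a condition on a Hilbert series that we recall in
Section~\ref{subsec:relations}, and it implies $\cd G=2$.  Sufficient
conditions were given by Schmidt in terms of the cup product
\cite{Schmidt} and by G\"artner in terms of higher Massey products
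\cite{Gaertner}.  G\"artner orders the monomials and applies Anick's
criterion, by which forms with non-overlapping leading words are
strongly free \cite{Anick}; see also Forr\'e \cite{Forre}.  Efrat has
recently unified several such criteria by means of ordered monoids
\cite{Efrat}.

For the tower group, the triple Massey products became computable through
a formula of Ahlqvist--Carlson \cite{AhlqvistCarlson}, and
Ahlqvist--Pink used them to study the case $p=3$, $d=2$
\cite{AhlqvistPink}.  Vogel then found a transversality condition on
these products that forces mildness for $d\ge3$, and obtained from it
what seem to be the first mild $p$-class tower groups \cite{Vogel2026}.
Our aim is a simpler proof of his criterion.

\subsection*{Massey products and the transversality criterion}

For a finite extension $k|\Fp$ put
\[
  V=H^1(G,\Fp)\otimes k,\qquad W=H^2(G,\Fp)\otimes k,
\]
and let $M\colon V\times V\times V\to W$ be the $k$-trilinear extension
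of the triple Massey product.  Each $x\in V$ gives a linear map
\[
  Q_x\colon V\longrightarrow W,\qquad v\longmapsto M(x,x,v).
\]
This makes sense for every finitely presented pro-$p$ group with
relations of degree at least three, and we work in that generality
first.

\begin{theoremA}[Spanning criterion]
Let $p$ be odd and let $G$ be a finitely presented pro-$p$ group, not
free, whose relations have Zassenhaus degree at least three.  Suppose
that for some finite extension $k|\Fp$ there is an $x\in V$ such that
$M(x,x,x)=0$ and the products
\[
  M(x,u,v),\qquad u\in\ker Q_x,\quad v\in V,
\]
span $W$.  Then $G$ is mild, and $\cd G=2$.
\end{theoremA}

This is Theorem~\ref{thm:spanning} below.  Now let $G$ be the tower group
again.  The transpose of $Q_x$ is Vogel's \emph{secondary norm operator}
\[
  D_x\colon W^*=\Cl(K)[p]\otimes k\longrightarrow V^*=\Cl(K)/p\otimes k .
\]
Write $x^\perp\subseteq V^*$ for the annihilator of $x$.  Following
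\cite{Vogel2026}, we call $x$ \emph{transverse} if $M(x,x,x)=0$, if
$\rk D_x=d-2$, and if the map
\[
\begin{gathered}
  \Theta_x\colon V/kx\longrightarrow
  \Hom_k\bigl(\ker D_x,\ x^\perp/\im D_x\bigr),\\
  \Theta_x(v)(e)=(D_{x+v}-D_x-D_v)(e)\bmod\im D_x,
\end{gathered}
\]
is surjective.  The first of the three conditions is automatic for $p>3$.

\begin{theoremB}[Transversality criterion; Vogel]
Let $K$ be imaginary quadratic of $p$-class rank $d\ge3$, with $p$ odd.
If a transverse element exists over some finite extension of $\Fp$, then
$G_\varnothing(K)(p)$ is mild and has cohomological dimension $2$.
\end{theoremB}

Theorem~B is the special case of Theorem~A in which $\ker Q_x$ is a plane
(Corollary~\ref{cor:transverse}).  Its geometric form involves two closed
subschemes of $\mathbb P(H^1(G,\Fp))$.  The \emph{norm-degeneracy scheme}
$\Sigma_D$ is cut out by the minors of size $d-1$ of $x\mapsto D_x$.  The
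\emph{Bockstein cone} $C_\beta$ is the reduced zero locus of
$x\mapsto M(x,x,x)$.

\begin{theoremC}[Geometric form; Vogel]
Let $K$, $p$ and $d$ be as in Theorem~B.  The existence of a transverse
element over some finite extension of $\Fp$ is equivalent
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $p>3$, to the existence of a closed point at which $\Sigma_D$
  is smooth of dimension $d-3$;
\item for $p=3$ and $d=3$, to the existence of a reduced isolated closed
  point of $\Sigma_D$ on $C_\beta$.
\end{enumerate}
Such a point yields a transverse element over its residue field, and so
makes $G_\varnothing(K)(p)$ mild.
\end{theoremC}

This is Corollary~\ref{cor:geometric}.  Theorems~B and~C carry the same
letters in \cite{Vogel2026}, with the same hypotheses and conclusions.
That paper also contains a computer-assisted census of the fields with
$|D_K|<2^{30}$, its Theorem~D, which we do not redo.  For the $711$
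fields that it decides by a transverse element, our proof applies with
the same computed data.  Its other cases rest on separate machine
computations, to which we add nothing.

\subsection*{The method and earlier work}

Vogel proves Theorem~B by bringing the relations into a normal form.  He
adapts bases of the generator and relation spaces to $x$, puts a block
of coefficients into echelon form, reads off the $d$ leading words for a
lexicographic order, and checks that they do not overlap.  Anick's
criterion then gives strong freeness, which is carried back to the
original presentation.

We replace all of these steps by one observation.  When $M(x,x,x)=0$, the
substitution $X_j\mapsto X_j+X_j(x)t$ fixes the cubic initial relations.
It therefore turns a dependence among their derivatives along $x$ into a
polynomial identity in $t$.  The highest coefficient of this identity
involves $D_x$, the next one involves $\Theta_x$, and together they rule
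the dependence out (Proposition~\ref{prop:independence}).  No basis is
changed, and no criterion for strong freeness is quoted.

The ingredients have a history.  The derivatives are those of Fox
\cite{Fox}.  The invariance of commutators under scalar translations is
familiar from Specht's theory of proper polynomials \cite{Specht}.
Singling out one generator and looking at extreme terms with respect to
it is the idea behind Magnus's Freiheitssatz and Lyndon's identity
theorem \cite{Magnus,Lyndon}.  The exact sequence that converts
independence into a Hilbert series is standard
\cite{Labute}, \cite[\S2]{Gaertner}.  Theorem~A drops Vogel's rank
condition, but leading words can also achieve this: for $k=\Fp$ it can be
deduced from \cite[Theorem~A]{Efrat}.  Our contribution is the proof.

For Theorem~C we reduce the minors to a small block, as Vogel does in his
appendix on degeneracy loci.  The saving there comes from taking the
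moving point itself as a basis vector, which displays the local equations
explicitly.

\subsection*{Organization and notation}

Section~\ref{sec:cohomology} lists the standard facts that we quote and
rewrites transversality as a spanning condition.
Section~\ref{sec:mildness} proves Theorems~A and~B, and
Section~\ref{sec:geometry} proves Theorem~C.  From \cite{Vogel2026} we
take definitions only.  Mildness always refers to the Zassenhaus
filtration, and a star denotes the linear dual.

\section{Cohomology, initial relations, and secondary norms}
\label{sec:cohomology}

\subsection{Massey products and the initial forms of the relators}
\label{subsec:relations}

Let $G=F/R$ be a minimal presentation of a pro-$p$ group, $p$ odd, with
free generators $f_1,\ldots,f_d$ and a minimal system of relators
$r_1,\ldots,r_m$, $m\ge1$.  Assume that $R$ lies in the third Zassenhaus
subgroup $F_{(3)}$.  Under the Magnus expansion $f_j\mapsto1+X_j$ we then
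have
\[
  r_i\longmapsto1+\rho_i+(\text{terms of degree at least }4),
\]
with $\rho_i\in\Fp\langle X_1,\ldots,X_d\rangle$ homogeneous of degree
three.  If the $\rho_i$ are nonzero, they are the initial forms of the
relators.  They are \emph{strongly free} if the graded algebra
$\Fp\langle X_1,\ldots,X_d\rangle/(\rho_1,\ldots,\rho_m)$ has Hilbert
series
\begin{equation}\label{eq:hilbert}
  \frac1{1-dz+mz^3},
\end{equation}
and in that case $G$ is \emph{mild}.

Fix a finite extension $k|\Fp$ and define $V$ and $W$ as in the
introduction.  Let $\chi_1,\ldots,\chi_d\in V$ be dual to
$f_1,\ldots,f_d$, and regard $X_1,\ldots,X_d$ as the basis of $V^*$ dual
to the $\chi_j$.  The degree-$n$ part $A_n$ of the free algebra
\[
  A=k\langle X_1,\ldots,X_d\rangle
\]
is then the space of $n$-linear forms on $V$.  We put $A_n=0$ for $n<0$.
We quote three facts, all of which are also quoted in \cite{Vogel2026}.

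\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:massey} (Morishita, Vogel.)  The triple Massey product $M$
  of $G$ is single-valued and trilinear.  The trace maps
  $e_1,\ldots,e_m$ attached to the relators form a basis of $W^*$, and
  \[
    \rho_i(u,v,w)=e_i\bigl(M(u,v,w)\bigr).
  \]
  Moreover $M$ satisfies the shuffle identities
  \begin{equation}\label{eq:shuffle}
    M(u,v,w)=M(w,v,u),\qquad M(u,v,w)+M(v,w,u)+M(w,u,v)=0 .
  \end{equation}
  See \cite[1.2.5, 1.2.6, 1.2.10, 1.2.11]{VogelThesis} and
  \cite{Morishita,VogelCrelle}, and \cite[III.9]{NSW} for the traces.
\item\label{F:mild} (Labute, G\"artner.)  A mild pro-$p$ group with at
  least one relation has cohomological dimension $2$
  \cite[Theorem~2.12(i)]{Gaertner}.
\item\label{F:tower} The tower group of an imaginary quadratic field $K$
  of $p$-class rank $d\ge1$ satisfies $R\subseteq F_{(3)}$
  \cite{KochVenkov}.  Class field theory and Artin--Verdier duality give
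  $V^*=\Cl(K)/p\otimes k$ and $W^*=\Cl(K)[p]\otimes k$, so that $m=d$
  \cite[\S4.1]{AhlqvistCarlson}, \cite[Proposition~7.8]{AhlqvistPink}.
\end{enumerate}
The sign of $M$ depends on a convention.  None of our hypotheses changes
when $M$ is replaced by $-M$, so we take the sign for which
\ref{F:massey} holds.

Combining the two identities \eqref{eq:shuffle} gives
\begin{gather}
  M(x,u,v)+M(u,x,v)+M(u,v,x)=0,\label{eq:insert}\\
  M(v,x,x)=Q_x(v),\qquad M(x,v,x)=-2Q_x(v).\label{eq:twice}
\end{gather}
They also give $M(x,v,y)+M(v,x,y)=-M(x,y,v)$, and hence
\begin{equation}\label{eq:polar}
  Q_{x+v}(y)=Q_x(y)-M(x,y,v)+Q_v(y).
\end{equation}
The last formula is the reconstruction identity of
\cite[Theorem~A]{Vogel2026}.

\subsection{Transversality as a spanning condition}

Assume in this subsection that $m=d\ge3$, and let $D_x$ be the transpose
of $Q_x$.  As $p$ is odd, a quadratic map is determined by its
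polarization.  Our family $D$ over $k$ is therefore the one that
\cite{Vogel2026} obtains by extending the polarization from $\Fp$.

\begin{lemma}\label{lem:theta}
Let $M(x,x,x)=0$ and $\rk D_x=d-2$, so that $\ker Q_x$ has a basis of the
form $x,y$.  The target of $\Theta_x$ can be identified with $\coker Q_x$
in such a way that
\[
  \Theta_x(v)=-M(x,y,v)\bmod\im Q_x .
\]
In particular, $x$ is transverse if and only if $W=M(x,x,V)+M(x,y,V)$.
\end{lemma}

\begin{proof}
The image of $D_x$ is the annihilator of $x$ and $y$, so evaluation at
$y$ identifies $x^\perp/\im D_x$ with $k$.  The kernel of $D_x$ is the
dual of $\coker Q_x$.  This identifies the target.  By \eqref{eq:polar},
$(D_{x+v}-D_x-D_v)(e)$ is the linear form $u\mapsto-e(M(x,u,v))$.  For
$e\in\ker D_x$ this form vanishes at $x$, and by \eqref{eq:twice} it is
zero when $v=x$.  Thus $\Theta_x$ is well defined, and evaluation at $y$
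gives the formula.
\end{proof}

\section{Mildness from translation of the variables}\label{sec:mildness}

Let $G$ be as in Section~\ref{subsec:relations}, with $d$ and $m$
arbitrary, and fix $x\in V$ with $M(x,x,x)=0$.  Let
$I=\bigoplus I_n\subseteq A$ be the two-sided ideal generated by
$\rho_1,\ldots,\rho_m$.  A product spanning $I_n$ ends either in a letter
or in a relation, so
\begin{equation}\label{eq:ideal}
  I_n=I_{n-1}A_1+\sum_iA_{n-3}\,\rho_i .
\end{equation}

\subsection{Derivatives and translation}

For $v\in V$ and $n\ge1$, let $\partial_v\colon A_n\to A_{n-1}$ insert
$v$ as the last argument:
\[
  \partial_v(gX_j)=X_j(v)\,g .
\]
Then $\partial_v(gh)=g\,\partial_vh$ for $h$ of positive degree, and in
particular $\partial_v(IA_1)\subseteq I$.  Put
\[
  q_i=\partial_x\rho_i=\rho_i(\cdot,\cdot,x)\in A_2,\qquad
  a_i=\partial_xq_i=\rho_i(\cdot,x,x)=e_i\circ Q_x\in A_1 .
\]
Let $t$ be a central variable, and define a homomorphism of $k$-algebras
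by
\[
  \tau\colon A\longrightarrow A[t],\qquad X_j\longmapsto X_j+X_j(x)\,t .
\]

\begin{lemma}[Translation]\label{lem:translation}
We have $\tau(\rho_i)=\rho_i$ and $\tau(q_i)=q_i-ta_i$.  In particular
$\tau(I)\subseteq I[t]$.
\end{lemma}

\begin{proof}
For a multilinear form $g$, the coefficient of $t^s$ in $\tau(g)$ is the
sum of the forms obtained by inserting $x$ into $s$ of the arguments of
$g$.  For $g=\rho_i$, the coefficients of $t$, $t^2$ and $t^3$ vanish by
\eqref{eq:insert}, by \eqref{eq:twice}, and by $M(x,x,x)=0$,
respectively.  For $g=q_i$, the coefficient of $t$ is
$\rho_i(x,\cdot,x)+\rho_i(\cdot,x,x)=-2a_i+a_i$, and that of $t^2$ is
$\rho_i(x,x,x)=0$.
\end{proof}

\begin{proposition}[Independence of the derivatives]
\label{prop:independence}
Suppose that the products $M(x,u,v)$ with $u\in\ker Q_x$ and $v\in V$
span $W$.  If $b_1,\ldots,b_m\in A_n$ and $\sum_ib_iq_i\in I$, then every
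$b_i$ lies in $I$.
\end{proposition}

\begin{proof}
We use induction on $n$, the assertion being empty for $n<0$.  The
induction hypothesis has the following consequence for homogeneous $f$
with $1\le\deg f\le n+2$:
\begin{equation}\label{eq:one-for-all}
  f\in I\ \text{ and }\ \partial_xf\in I
  \quad\Longrightarrow\quad
  \partial_vf\in I\ \text{ for all }v\in V.
\end{equation}
Indeed, by \eqref{eq:ideal} we have $f\equiv\sum_ih_i\rho_i\bmod IA_1$
with $h_i$ homogeneous of degree less than $n$.  Hence
$\partial_vf\equiv\sum_ih_i\,\partial_v\rho_i\bmod I$ for every $v$.
Taking $v=x$ gives $\sum_ih_iq_i\in I$.  So all $h_i$ lie in $I$, and
\eqref{eq:one-for-all} follows.

Now suppose that $\sum_ib_iq_i\in I$ but that some $b_i$ is not in $I$.
By Lemma~\ref{lem:translation},
\begin{equation}\label{eq:translated}
  \sum_i\tau(b_i)\,(q_i-ta_i)\in I[t].
\end{equation}
The constant term of $\tau(b_i)$ is $b_i$.  There is therefore a largest
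$s\ge0$ such that the coefficients $c_i\in A_{n-s}$ of $t^s$ in the
$\tau(b_i)$ do not all lie in $I$.  Let $c_i'$ be the coefficient of
$t^{s-1}$ in $\tau(b_i)$, with $c_i'=0$ if $s=0$.  The coefficients of
$t^{s+1}$ and $t^s$ in \eqref{eq:translated} give
\[
  \sum_ic_ia_i\in I,\qquad
  f:=\sum_i(c_iq_i-c_i'a_i)\in I_{n-s+2}.
\]

We apply \eqref{eq:one-for-all} twice.  Let $u\in\ker Q_x$ and $v\in V$,
and note that $a_i(x)=a_i(u)=0$.  First,
$\partial_xf=\sum_ic_ia_i\in I$, and so
\[
  \partial_uf=\sum_ic_i\,\rho_i(\cdot,u,x)\in I .
\]
Second, $\partial_x\partial_uf=\sum_i\rho_i(x,u,x)\,c_i=0$ by
\eqref{eq:twice}, and so
\[
  \partial_v\partial_uf=\sum_i\rho_i(v,u,x)\,c_i
  =\sum_ie_i\bigl(M(x,u,v)\bigr)\,c_i\in I .
\]
By the spanning hypothesis, $\sum_ie_i(w)\,c_i\in I$ for all $w\in W$.
Since the $e_i$ form a basis of $W^*$, every $c_i$ lies in $I$.  This
contradicts the choice of $s$.
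\end{proof}

\subsection{The spanning and transversality criteria}

\begin{theorem}[Spanning criterion]\label{thm:spanning}
Let $G=F/R$ be a minimal finite presentation of a pro-$p$ group, with $p$
odd and $1\ne R\subseteq F_{(3)}$.  Let $k|\Fp$ be finite and let
$x\in V$ satisfy $M(x,x,x)=0$.  If the products $M(x,u,v)$ with
$u\in\ker Q_x$ and $v\in V$ span $W$, then $G$ is mild and $\cd G=2$.
\end{theorem}

\begin{proof}
Put $B=A/I$.  For $n\ge1$ consider the sequence
\[
  0\longrightarrow(B_{n-3})^m
  \xrightarrow{\ (b_i)\,\mapsto\,\sum b_i\rho_i\ }A_n/I_{n-1}A_1
  \longrightarrow B_n\longrightarrow0 .
\]
It is exact in the middle and on the right by \eqref{eq:ideal}.  If
$\sum_ib_i\rho_i\in IA_1$, then applying $\partial_x$ gives
$\sum_ib_iq_i\in I$, so Proposition~\ref{prop:independence} makes it
exact on the left.  The middle term is $B_{n-1}\otimes_kA_1$.  Hence
\[
  \dim B_n=d\dim B_{n-1}-m\dim B_{n-3}\qquad(n\ge1),
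\]
and $B$ has the Hilbert series \eqref{eq:hilbert}.  The $\rho_i$ have
coefficients in $\Fp$, and extension of scalars preserves dimensions, so
the quotient over $\Fp$ has the same series.  The case $n=3$ of the
sequence shows that the $\rho_i$ are nonzero.  Thus $G$ is mild, and
$\cd G=2$ by \ref{F:mild}.
\end{proof}

\begin{corollary}[Transversality criterion]\label{cor:transverse}
Let $K$ be imaginary quadratic of $p$-class rank $d\ge3$, with $p$ odd.
If there is a transverse element over a finite extension of $\Fp$, then
$G_\varnothing(K)(p)$ is mild and $\cd G_\varnothing(K)(p)=2$.
\end{corollary}

\begin{proof}
By \ref{F:tower} and Lemma~\ref{lem:theta}, the hypotheses of
Theorem~\ref{thm:spanning} hold.
\end{proof}

\section{Local equations of the norm-degeneracy scheme}
\label{sec:geometry}

In this section $m=d\ge3$, as for the tower groups of Theorem~B.  Since
$D_x$ and $Q_x$ have the same minors, we compute $\Sigma_D$ from $Q_x$.
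The cyclic identity in \eqref{eq:shuffle} gives
\begin{equation}\label{eq:diagonal}
  3M(v,v,v)=0,\qquad M(x+v,x+v,x+v)=M(x,x,x)+M(v,v,v).
\end{equation}
So $C_\beta$ is the whole space for $p>3$.  For $p=3$ and
$x=\sum_jx_j\chi_j$ we get $M(x,x,x)=\sum_jx_j^3M(\chi_j,\chi_j,\chi_j)$.
On $H^1(G,\mathbb F_3)$ the diagonal of $M$ is the Bockstein map $\beta$
up to sign \cite[Proposition~1.2.15]{VogelThesis}.  Hence
$C_\beta=\mathbb P(\ker\beta)$, as in \cite{Vogel2026}.

\begin{proposition}[Transversality and smoothness]\label{prop:smooth}
Assume $p>3$ or $d=3$.  Let $0\ne x\in V$ satisfy $M(x,x,x)=0$ and
$\rk D_x\le d-2$.  Then $x$ is transverse if and only if
$\Sigma_D\otimes k$ is smooth of dimension $d-3$ at $[x]$.
\end{proposition}

\begin{proof}
Choose a complement $V'$ of $kx$ in $V$, and use $v\mapsto[x+v]$,
$v\in V'$, as an affine chart.  Let $(\OO,\mm)$ be its local ring at the
origin, and regard $v$ as the element of $V'\otimes_k\mm$ given by the
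coordinate functions.  The ideal $J\subseteq\OO$ of $\Sigma_D\otimes k$
is generated by the minors of size $d-1$ of $Q_{x+v}$.  The identities
\eqref{eq:polar} and \eqref{eq:diagonal} hold over $\OO$, because
\eqref{eq:shuffle} is multilinear.

Suppose first that $\rk Q_x\le d-3$.  In a suitable basis of $V$, three
columns of $Q_{x+v}$ have entries in $\mm$, and each of our minors
involves at least two of them.  Then $J\subseteq\mm^2$, the tangent space
has dimension $d-1$, and both conditions of the proposition fail.

Now let $\rk Q_x=d-2$.  Choose a basis $y,v_3,\ldots,v_d$ of $V'$ with
$Q_x(y)=0$, and choose $w_1,w_2\in W$ lifting a basis of $\coker Q_x$.
Reduction modulo $\mm$ shows that
\[
  x+v,\ y,\ v_3,\ldots,v_d
  \qquad\text{and}\qquad
  w_1,\ w_2,\ Q_{x+v}(v_3),\ldots,Q_{x+v}(v_d)
\]
are bases of $V\otimes_k\OO$ and $W\otimes_k\OO$.  In these bases
\[
  Q_{x+v}=\begin{pmatrix}S&0\\ \ast&1_{d-2}\end{pmatrix},
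  \qquad
  S=\begin{pmatrix}g_1&h_1\\ g_2&h_2\end{pmatrix}.
\]
Column operations remove the block $\ast$, so $J=(g_1,g_2,h_1,h_2)$.  By
\eqref{eq:diagonal} and \eqref{eq:polar}, the columns of $S$ consist of
the first two coordinates of
\[
  Q_{x+v}(x+v)=M(v,v,v),\qquad Q_{x+v}(y)=-M(x,y,v)+M(v,v,y).
\]
Thus $g_1,g_2\in\mm^3$, and by Lemma~\ref{lem:theta} the linear part of
$(h_1,h_2)$ is $\Theta_x$.  The tangent space at $[x]$ is therefore
$\ker\Theta_x$, of dimension $d-1-\rk\Theta_x$.  Smoothness of dimension
$d-3$ forces $\rk\Theta_x=2$, which is transversality.

Conversely, let $\rk\Theta_x=2$.  By the Jacobian criterion, $h_1=h_2=0$
is smooth of dimension $d-3$ at the origin.  It remains to see that
$g_1,g_2\in(h_1,h_2)$.  For $p>3$ we have $g_1=g_2=0$ by
\eqref{eq:diagonal}.  For $d=3$ we have $(h_1,h_2)=\mm$ by Nakayama's
lemma.
\end{proof}

\begin{corollary}[Geometric form]\label{cor:geometric}
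Let $K$ be imaginary quadratic of $p$-class rank $d\ge3$, with $p$ odd,
and assume $p>3$ or $d=3$.  A transverse element exists over some finite
extension of $\Fp$ if and only if $\Sigma_D$ is smooth of dimension $d-3$
at some closed point lying on $C_\beta$.  For $d=3$ this means that the
point is reduced and isolated.  Given such a point, the element can be
taken over its residue field, and $G_\varnothing(K)(p)$ is mild of
cohomological dimension $2$.
\end{corollary}

\begin{proof}
The closed points of $\Sigma_D$ on $C_\beta$ are the images of the points
$[x]$ of Proposition~\ref{prop:smooth} as $k$ varies, and each of them
arises with $k$ equal to its residue field.  Smoothness and dimension at
a point are preserved and reflected by extension of the base field.  The
equivalence now follows from Proposition~\ref{prop:smooth}.  Over a
perfect field, the smooth points of dimension zero are the reduced
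isolated ones.  Mildness is Corollary~\ref{cor:transverse}.
\end{proof}

We end with two examples that delimit the hypotheses.  They are abstract
pro-$p$ groups with prescribed initial forms, and we do not claim that
they occur as tower groups.

\begin{remark}[Points of smaller rank]
Theorem~A can apply when no transverse element exists.  Let $d=3$, and
let $\rho_1,\rho_2,\rho_3$ be a basis of the span of the forms
$[[X_1,h],h]$ with $h\in\Fp X_2+\Fp X_3$.  The image of $D_x$ is spanned
by the linear forms $h(x)\bigl(h(x)X_1-X_1(x)h\bigr)$.  It has dimension
one exactly on the projective line $X_1(x)=0$.  No point of that line is
isolated in $\Sigma_D$, so no element is transverse.  On the other hand
$Q_{\chi_1}=0$, and $[[X_1,h],h]$ takes the value $h(u)h(v)$ at
$(\chi_1,u,v)$.  These bilinear forms span a space of dimension three,
so Theorem~A applies with $x=\chi_1$.
\end{remark}

\begin{remark}[The case $p=3$, $d>3$]
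Vogel asks whether transversality implies smoothness in this case too
\cite[\S1]{Vogel2026}.  It does not follow from the shuffle identities
alone.  Take $p=3$, $d=4$, and the initial forms
\[
  [[X_1,X_2],X_2],\quad [[X_1,X_2],X_3]+X_4^3,\quad
  [X_1,[X_1,X_3]],\quad [X_1,[X_1,X_4]].
\]
In the proof of Proposition~\ref{prop:smooth} put $x=\chi_1$, $y=\chi_2$
and $v=s_2\chi_2+s_3\chi_3+s_4\chi_4$, and let $w_1,w_2$ be the first two
vectors of the basis dual to the $e_i$.  Then
$(h_1,h_2)\equiv(-s_2,-s_3)\bmod\mm^2$ and $(g_1,g_2)=(0,s_4^3)$.  So $x$
is transverse, while the local ring of $\Sigma_D$ at $[x]$ is
$\mathbb F_3[s_4]/(s_4^3)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AhlqvistCarlson}
E.~Ahlqvist and M.~Carlson, \emph{Massey products in the \'etale
cohomology of number fields}, J. reine angew. Math. \textbf{823} (2025).

\bibitem{AhlqvistPink}
E.~Ahlqvist and R.~Pink, \emph{Schur $\sigma$-groups of type $(3,3)$ for
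$p=3$}, arXiv:2602.09889 (2026).

\bibitem{Anick}
D.~Anick, \emph{Non-commutative graded algebras and their Hilbert
series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{Efrat}
I.~Efrat, \emph{Mild pro-$p$ groups and ordered monoids},
arXiv:2604.25789 (2026).

\bibitem{Forre}
P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of
cohomological dimension $2$}, J. reine angew. Math. \textbf{658} (2011),
173--192.

\bibitem{Fox}
R.~H. Fox, \emph{Free differential calculus. I}, Ann. of Math. (2)
\textbf{57} (1953), 547--560.

\bibitem{Gaertner}
J.~G\"artner, \emph{Higher Massey products in the cohomology of mild
pro-$p$-groups}, J. Algebra \textbf{422} (2015), 788--820.

\bibitem{KochVenkov}
H.~Koch and B.~B. Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines
imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque \textbf{24--25}
(1975), 57--67.

\bibitem{Labute}
J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions
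of $\mathbb Q$}, J. reine angew. Math. \textbf{596} (2006), 155--182.

\bibitem{Lyndon}
R.~C. Lyndon, \emph{Cohomology theory of groups with a single defining
relation}, Ann. of Math. (2) \textbf{52} (1950), 650--665.

\bibitem{Magnus}
W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer
definierenden Relation (Der Freiheitssatz)}, J. reine angew. Math.
\textbf{163} (1930), 141--165.

\bibitem{Morishita}
M.~Morishita, \emph{Milnor invariants and Massey products for prime
numbers}, Compos. Math. \textbf{140} (2004), 69--83.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number
Fields}, 2nd ed., Grundlehren Math. Wiss. \textbf{323}, Springer, 2008.

\bibitem{Schmidt}
A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}, Doc. Math.
\textbf{12} (2007), 441--471.

\bibitem{Specht}
W.~Specht, \emph{Gesetze in Ringen. I}, Math. Z. \textbf{52} (1950),
557--589.

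\bibitem{VogelThesis}
D.~Vogel, \emph{Massey products in the Galois cohomology of number
fields}, Dissertation, Universit\"at Heidelberg, 2004.

\bibitem{VogelCrelle}
D.~Vogel, \emph{On the Galois group of $2$-extensions with restricted
ramification}, J. reine angew. Math. \textbf{581} (2005), 117--150.

\bibitem{Vogel2026}
D.~Vogel, \emph{Mild $p$-class tower groups of imaginary quadratic
fields}, arXiv:2608.17072 (2026).

\end{thebibliography}

\end{document}
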